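\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Wr}{\mathsf{w}}
\newcommand{\Vr}{\mathsf{v}}
\newcommand{\Nr}{\mathsf{n}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\dip}{\upsilon}
\newcommand{\eps}{\varepsilon}

\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title[A direct solution of the inverse spectral problem]{A direct solution of the inverse spectral problem for indefinite strings}
\author{Claude}
\date{Autonomous unpublished manuscript}


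\begin{abstract}
 We give a short and self-contained proof of the theorem of J.~Eckhardt and A.~Kostenko that the Weyl--Titchmarsh function of the differential equation
 \begin{align*}
  -u'' = z\,u\,\omega + z^2 u\,\dip
 \end{align*}
 sets up a bijection between generalized indefinite strings and Herglotz--Nevanlinna functions.
 The proof uses neither operator theory nor L.~de Branges' theory of canonical systems and Hilbert spaces of entire functions.
 Uniqueness is obtained by comparing the solutions of two strings at one and the same point.
\end{abstract}

\maketitle

\section{Introduction}

 A generalized indefinite string is a triple $(L,\omega,\dip)$ which serves as the set of coefficients for the differential equation
 \begin{align}\label{eqnDE}
  -u'' = z\,u\,\omega + z^2 u\,\dip
 \end{align}
 on $[0,L)$.
 Here the length $L$ may be infinite, $\omega$ is a real-valued distribution in $H^{-1}_{\loc}[0,L)$ and $\dip$ is a non-negative Borel measure.
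 Strings with $\dip=0$ and a non-negative measure $\omega$ were classified by M.~G.~Krein, who found that they correspond to Stieltjes functions \cite{dymc76, kakr74}.
 The quadratic term goes back to work of M.~G.~Krein and H.~Langer \cite{krla79}, which was continued by H.~Langer and H.~Winkler \cite{lawi98}.
 The final result is due to J.~Eckhardt and A.~Kostenko \cite[Theorem~6.1]{ek16}:
 {\em Every Herglotz--Nevanlinna function is the Weyl--Titchmarsh function of exactly one generalized indefinite string.}

 The proof in \cite{ek16} changes variables to turn~\eqref{eqnDE} into a canonical system and then quotes the inverse theorem of L.~de Branges \cite{dB68}.
 Since the change of variables is reversible, the two theorems are equivalent and the main difficulty lies in the quoted one.
 The proofs of its uniqueness part that we know of (see \cite{dB68, re18, ro14}) attach a chain of Hilbert spaces of entire functions to the system, embed these spaces into $L^2$ of the spectral measure, with special provisions for indivisible intervals, and compare two such chains by means of the ordering theorem \cite[Theorem~35]{dB68}.
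 The ordering theorem also underlies the related uniqueness results in \cite{ec12, ek14}.

 In this article we prove the full theorem of Eckhardt and Kostenko directly from the differential equation, quoting only textbook analysis.
 The idea for uniqueness is the following.
 Let $\phi$ be the solution which vanishes at zero, let $\psi$ be the Weyl solution, and let $\tilde\phi$, $\tilde\psi$ belong to a second string with the same Weyl--Titchmarsh function.
 We evaluate all four at the {\em same} point $x$.
 The products $\phi\tilde\psi$ and $\tilde\phi\psi$ then differ from a common Cauchy integral by entire functions.
 Because their product equals the product of the two diagonal Green's functions, these entire functions are never large simultaneously, which forces one of them to vanish.
 Both Green's functions take the value $x(1-x/L)$ at $z=0$, and this normalization makes the other one vanish too.
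 Hence $\phi\tilde\psi=\tilde\phi\psi$, and one differentiation shows that the strings coincide.
 In this way, the self-adjoint realization, the spectral transform, the passage to canonical systems, the chains of spaces and the ordering theorem all drop out, and point masses or gaps in the coefficients need no separate attention.

 Several ingredients are borrowed.
 The products $\phi\tilde\psi$ and $\tilde\phi\psi$ are familiar from C.~Bennewitz' proof \cite{be01} of the local Borg--Marchenko theorem, where they are controlled by high energy asymptotics that are not available here.
 The device of two entire functions whose smaller modulus is $O(1/|\im z|)$ comes from de Branges' proof of the ordering theorem, and the growth lemma for such pairs is the one part of that proof which we retain.
 We prove it in full in Appendix~\ref{secApp}, by the computation behind the monotonicity formula of H.~W.~Alt, L.~A.~Caffarelli and A.~Friedman \cite{acf84}.
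 Most of the statements in Sections~\ref{secDE} and~\ref{secWT} are contained in \cite[Sections~3--5]{ek16} in some form; we derive them again without operators.
 For existence we follow the classical scheme of continued fractions and compactness, the rational case being due to Krein and Langer \cite{krla79} (see also \cite{ek18}).
 The necessary bounds on the coefficients are read off a Riccati equation.
 What we believe to be new is the uniqueness argument sketched above, which is carried out in Section~\ref{secIP}.

\section{Preliminaries}

 We adopt the setting of \cite{ek16}.
 For $L\in(0,\infty]$, the space $H^1_{\loc}[0,L)$ consists of the locally absolutely continuous functions on $[0,L)$ with derivative in $L^2_{\loc}[0,L)$, and $H^1_{\cc}[0,L)$ of those among them with compact support in $[0,L)$; they need not vanish at zero.
 A function $f\in H^1_{\loc}[0,L)$ belongs to $H'[0,L)$ if $f'\in L^2[0,L)$ and, in case $L$ is finite, $f(x)\to0$ as $x\to L$.
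 We read $1/L$ as zero when $L=\infty$, write $\C_+$ for the open upper half-plane and denote complex conjugation by an asterisk.

 A {\em string} is a triple $(L,\omega,\dip)$ in which $L\in(0,\infty]$, $\dip$ is a non-negative Borel measure on $[0,L)$, finite on compact sets, and $\omega$ is a real-valued distribution in $H^{-1}_{\loc}[0,L)$.
 The latter means that the first of the formulas
 \begin{align}\label{eqnAnti}
  \omega(h) & = -\int_0^L \Wr\, h'\,dx, & \dip(h) & = \int_{[0,L)} h\,d\dip = -\int_0^L \Vr\, h'\,dx,
 \end{align}
 holds for all $h\in H^1_{\cc}[0,L)$ with a (unique) real-valued $\Wr\in L^2_{\loc}[0,L)$.
 The second one holds with $\Vr(x)=\dip([0,x))$.

 A {\em Herglotz--Nevanlinna function} is an analytic function $m$ on $\C\backslash\R$ with $\im m\geq0$ on $\C_+$ and $m(z^\ast)=m(z)^\ast$.
 We shall use three classical facts; see \cite[Chapter~5]{roro94} and \cite[Lecture~6]{le96}.
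 \begin{enumerate}
  \item The Herglotz--Nevanlinna functions are exactly the functions
  \begin{align}\label{eqnRep}
   m(z) = c_1 z + c_2 + \int_\R \left(\frac{1}{\lambda-z} - \frac{\lambda}{1+\lambda^2}\right) d\rho(\lambda)
  \end{align}
  with $c_1\geq0$, $c_2\in\R$ and a non-negative measure $\rho$, called {\em the measure of $m$}, which integrates $(1+\lambda^2)^{-1}$.
  Every non-negative harmonic function on $\C_+$ is the imaginary part of such a function.
  \item One has $-\I\eps\, m(\I\eps)\to\rho(\{0\})$ as $\eps\downarrow0$.
  By Stieltjes inversion, if the difference of two Herglotz--Nevanlinna functions extends analytically across an open interval, then their measures agree on this interval.
  \item An entire function of exponential type which is bounded on the two {\em diagonals} $\im z=\pm\re z$ is constant (Phragm\'en--Lindel\"of).
 \end{enumerate}

 \begin{lemma}\label{lemRemove}
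  Let $m$ be a Herglotz--Nevanlinna function with measure $\rho$, let $I\subseteq\R$ be an open interval and let $P$ be an entire function with $\int_I |P|\,d\rho<\infty$.
  Then
  \begin{align*}
   P(z)m(z) - \int_I \frac{P(\lambda)}{\lambda-z}\,d\rho(\lambda)
  \end{align*}
  extends analytically across $I$.
 \end{lemma}

 \begin{proof}
  Let $J\subseteq I$ be a bounded open interval.
  Up to terms which are analytic across $J$, the expression equals the entire function $\int_J \frac{P(z)-P(\lambda)}{\lambda-z}\,d\rho(\lambda)$.
 \end{proof}

\section{The differential equation}\label{secDE}

 In this section and the next one, $(L,\omega,\dip)$ is an arbitrary string.
 Solutions are understood as in \cite[Definition~3.1]{ek16}.

 \begin{definition}
  A function $f\in H^1_{\loc}[0,L)$ solves~\eqref{eqnDE} if there is a number $f'(0-)$ with
  \begin{align}\label{eqnWeak}
   f'(0-)h(0) + \int_0^L f'h'\,dx = z\,\omega(fh) + z^2\dip(fh), \quad h\in H^1_{\cc}[0,L).
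  \end{align}
 \end{definition}

 Put $\Nr_z = z\Wr+z^2\Vr$ and $k(x) = f'(0-) + \int_0^x \Nr_z f'\,dt$.
 By~\eqref{eqnAnti} and an integration by parts, condition~\eqref{eqnWeak} says that $\int_0^L (f'+\Nr_z f-k)h'\,dx=0$ for all $h$, that is, $f'+\Nr_z f=k$ almost everywhere.
 Hence~\eqref{eqnDE} is equivalent to the system
 \begin{align}\label{eqnSystem}
  \begin{pmatrix} f \\ k \end{pmatrix}' & = \begin{pmatrix} -\Nr_z & 1 \\ -\Nr_z^2 & \Nr_z \end{pmatrix} \begin{pmatrix} f \\ k \end{pmatrix}, & k(0) & = f'(0-).
 \end{align}
 Its matrix is locally integrable, polynomial in $z$ and has trace zero.
 Consequently, there are unique solutions $\theta(z,\cdot\,)$ and $\phi(z,\cdot\,)$ with
 \begin{align*}
  \theta(z,0) & = \phi'(z,0-) = 1, & \theta'(z,0-) & = \phi(z,0) = 0.
 \end{align*}
 For fixed $x$, they are real entire functions of $z$ (that is, entire and real on $\R$) with $\theta(0,x)=1$ and $\phi(0,x)=x$.
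 As elements of $H^1[0,c]$ with $c<L$, they depend continuously on $z$.
 The Wronskian $f_1k_2-k_1f_2$ of two solutions is constant and equals $f_1f_2'-f_1'f_2$ almost everywhere; for $\theta$ and $\phi$ its value is one.

 We need two identities.
 First, suppose that a solution $f$ has no zeros in $[0,c]$ and set $\eta=f'/f$.
 Then $k/f=\eta+\Nr_z$ and $(k/f)'=-\eta^2$, which gives the Riccati equation
 \begin{align}\label{eqnRiccati}
  z\Wr(x) + z^2\Vr(x) = \frac{f'(0-)}{f(0)} - \eta(x) - \int_0^x \eta(t)^2\,dt
 \end{align}
 for almost all $x\in[0,c]$.

 Second, for $z\neq0$ we may replace $k$ with the left-continuous function $p=p_f=k/z-z\Vr f$.
 This turns~\eqref{eqnSystem} into the equivalent system
 \begin{align}\label{eqnSystemP}
  f' & = z(p-\Wr f), & p(x) & = \frac{f'(0-)}{z} + \int_0^x \Wr f'\,dt - z\int_{[0,x)} f\,d\dip.
 \end{align}
 By the product rule,
 \begin{align*}
  d(pf^\ast) = \left(z^{-1}|f'|^2 + 2\Wr\re(f'f^\ast)\right)dx - z|f|^2d\dip.
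 \end{align*}
 Taking imaginary parts, we arrive at the energy identity
 \begin{align}\label{eqnEnergy}
  \im\left(p(x)f(x)^\ast\right) = \im\left(p(0)f(0)^\ast\right) - E_x(f)\,\im z, \quad x\in[0,L),
 \end{align}
 where
 \begin{align*}
  E_x(f) = \frac{1}{|z|^2}\int_0^x |f'|^2\,dt + \int_{[0,x)} |f|^2\,d\dip, \quad x\in[0,L].
 \end{align*}

\section{The Weyl--Titchmarsh function}\label{secWT}

 Let $z\in\C_+$ and $b\in(0,L)$.
 The solution $\phi$ vanishes at zero but, in view of the Wronskian, not on all of $[0,b]$.
 Thus $E_b(\phi)>0$ and~\eqref{eqnEnergy} yields
 \begin{align}\label{eqnPhiSign}
  \im\left(p_\phi(b)\phi(z,b)^\ast\right)<0.
 \end{align}
 In particular, $\phi(\,\cdot\,,b)$ has only real zeros and we may define
 \begin{align*}
  m_b(z) & = -\frac{\theta(z,b)}{z\phi(z,b)}, & \psi_b & = \theta + z\,m_b\,\phi.
 \end{align*}
 Since the solution $\psi_b$ vanishes at $b$, the energy identity gives
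 \begin{align}\label{eqnmb}
  \im m_b(z) = E_b(\psi_b)\,\im z,
 \end{align}
 so that $m_b$ is a Herglotz--Nevanlinna function.

 \begin{lemma}\label{lemWeyl}
  There is a Herglotz--Nevanlinna function $m$ such that for every $z\in\C\backslash\R$, the solutions of~\eqref{eqnDE} in $H'[0,L)$ are exactly the multiples of
  \begin{align*}
   \psi(z,\cdot\,) = \theta(z,\cdot\,) + z\,m(z)\phi(z,\cdot\,).
  \end{align*}
  This solution also belongs to $L^2([0,L);\dip)$, because it satisfies
  \begin{align}\label{eqnWeylEst}
   E_L(\psi) \leq \frac{\im m(z)}{\im z}.
  \end{align}
 \end{lemma}

 \begin{proof}
  By symmetry, it is enough to consider $z\in\C_+$.
  Fix $c\in(0,L)$.
  For $b\in[c,L)$, the triangle inequality and~\eqref{eqnmb} show that
  \begin{align*}
   |z\,m_b(z)|\,E_c(\phi)^{1/2} \leq E_c(\theta)^{1/2} + \left(|m_b(z)|/\im z\right)^{1/2}.
  \end{align*}
  Hence these functions $m_b$ are locally uniformly bounded on $\C_+$.
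  By Montel's theorem, they converge to a Herglotz--Nevanlinna function $m$ along some sequence $b\to L$.
  Along this sequence, $\psi_b\to\psi$ in $H^1[0,x]$ for every $x<L$, and~\eqref{eqnWeylEst} follows from~\eqref{eqnmb}.
  If $L$ is finite, then the Cauchy--Schwarz inequality gives
  \begin{align*}
   |\psi_b(z,x)|^2\leq (b-x)\,|z|^2\,\frac{\im m_b(z)}{\im z}, \quad x\in[0,b],
  \end{align*}
  and so $|\psi(z,x)|^2=O(L-x)$.
  Thus $\psi(z,\cdot\,)$ lies in $H'[0,L)$.

  Now let $f$ be any solution in $H'[0,L)$ and let $W=\psi f'-\psi'f$ be the constant Wronskian.
  Set $s(x)=L-x$ if $L$ is finite and $s(x)=1+x$ otherwise.
  Functions in $H'[0,L)$ are bounded by a multiple of $\sqrt{s}$, so that $W/\sqrt{s}$ is square integrable on $[0,L)$.
  This forces $W=0$, which means that $f$ is a multiple of $\psi$.
 \end{proof}

 As $m(z)=\psi'(z,0-)/(z\psi(z,0))$, the function $m$ is the {\em Weyl--Titchmarsh function} of the string as defined in \cite[Section~5]{ek16}.

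 \begin{lemma}\label{lemLength}
  The measure of $m$ has mass $1/L$ at zero.
 \end{lemma}

 \begin{proof}
  Call this mass $\kappa$.
  As $\eps\downarrow0$, we have $\psi(\I\eps,x)\to1-\kappa x$ and, by~\eqref{eqnWeylEst},
  \begin{align}\label{eqnSmallEps}
   \int_0^L |\psi'(\I\eps,t)|^2\,dt \leq \eps\,\im m(\I\eps)\to\kappa.
  \end{align}
  Since $\psi(\I\eps,0)=1$, the Cauchy--Schwarz inequality on $[0,x]$ gives $(\kappa x)^2\leq\kappa x$ for all $x<L$, so that $\kappa\leq1/L$.
  If $L$ is finite, then the same inequality on $[0,L)$ gives $1\leq\kappa L$.
 \end{proof}

 Thus $m(z)+1/(Lz)$ is a Herglotz--Nevanlinna function whose measure has no mass at zero.
 We denote this measure by $\mu$.
 The last fact we need is a formula for the diagonal Green's function $\phi\psi$.

 \begin{lemma}\label{lemGreen}
  Let $x\in(0,L)$ and $g=x(1-x/L)$.
  Then
  \begin{align}\label{eqnBessel}
   \int_\R \phi(\lambda,x)^2\,d\mu(\lambda)\leq g,
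  \end{align}
  and for all $z\in\C\backslash\R$ one has
  \begin{gather}
   \phi(z,x)\psi(z,x) = g + z\int_\R \frac{\phi(\lambda,x)^2}{\lambda-z}\,d\mu(\lambda), \label{eqnGreen} \\
   0<|\phi(z,x)\psi(z,x)| \leq \frac{g|z|}{|\im z|}. \label{eqnGreenEst}
  \end{gather}
 \end{lemma}

 \begin{proof}
  Let $z\in\C_+$.
  From~\eqref{eqnEnergy} and~\eqref{eqnWeylEst} we get
  \begin{align}\label{eqnPsiSign}
   \im\left(p_\psi(x)\psi(z,x)^\ast\right) \geq \left(E_L(\psi)-E_x(\psi)\right)\im z\geq0.
  \end{align}
  If $\psi(z,x)$ were zero, then $\psi'$ and hence $\psi$ would vanish on $[x,L)$, contradicting $\psi\phi'-\psi'\phi=1$.
  From now on we omit the argument $x$.
  The Wronskian identity $z(\psi p_\phi-p_\psi\phi)=1$ can be written as
  \begin{align*}
   -\frac{1}{z\phi\psi} = \frac{p_\psi}{\psi} - \frac{p_\phi}{\phi},
  \end{align*}
  and the right-hand side has positive imaginary part by~\eqref{eqnPhiSign} and~\eqref{eqnPsiSign}.
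  Therefore,
  \begin{align*}
   N = z\phi\psi = z\phi\theta + z^2\phi^2 m
  \end{align*}
  is a Herglotz--Nevanlinna function.
  By Lemma~\ref{lemRemove} for bounded intervals and Stieltjes inversion, its measure is $\lambda^2\phi(\lambda)^2d\mu(\lambda)$.
  Let $\gamma\geq0$ be the coefficient of its linear term.
  Lemma~\ref{lemLength} shows that $N(\I\eps)/(\I\eps)\to g$ as $\eps\downarrow0$, and so monotone convergence yields
  \begin{align*}
   g = \lim_{\eps\downarrow0}\frac{\im N(\I\eps)}{\eps} = \gamma + \lim_{\eps\downarrow0}\int_\R \frac{\lambda^2\phi(\lambda)^2}{\lambda^2+\eps^2}\,d\mu(\lambda) = \gamma+\int_\R \phi^2\,d\mu.
  \end{align*}
  This proves~\eqref{eqnBessel}.
  Moreover, we have
  \begin{align*}
   N(z) = z\left(\gamma + \int_\R \frac{\lambda}{\lambda-z}\,\phi(\lambda)^2\,d\mu(\lambda)\right),
  \end{align*}
  since both sides have the same imaginary part and tend to zero as $z=\I\eps\to0$.
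  Now~\eqref{eqnGreen} follows from $\frac{\lambda}{\lambda-z}=1+\frac{z}{\lambda-z}$, and~\eqref{eqnGreenEst} from $\bigl|\frac{\lambda}{\lambda-z}\bigr|\leq\frac{|z|}{|\im z|}$.
 \end{proof}

\section{The inverse spectral problem}\label{secIP}

 Let $\Xi$ be the map which sends a string $(L,\omega,\dip)$ to its Weyl--Titchmarsh function $m$.
 The following result is \cite[Theorem~6.1]{ek16}.

 \begin{theorem}\label{thmIP}
  The map $\Xi$ is a bijection from the set of all strings onto the set of all Herglotz--Nevanlinna functions.
 \end{theorem}

 \begin{proof}
  {\em Injectivity.}
  Consider two strings with the same Weyl--Titchmarsh function $m$ and mark the quantities of the second one with a tilde.
  By Lemma~\ref{lemLength}, they have the same length $L$ and the same measure $\mu$.
  We fix $x\in(0,L)$, omit it from the notation, put $g=x(1-x/L)$ and define on $\C\backslash\R$
  \begin{align*}
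   A_+ & = \phi\tilde\psi, & A_- & = \tilde\phi\psi, & K(z) & = \int_\R \frac{\phi(\lambda)\tilde\phi(\lambda)}{\lambda-z}\,d\mu(\lambda).
  \end{align*}
  From~\eqref{eqnBessel} we know that $\int_\R|\phi\tilde\phi|\,d\mu\leq g$, and hence $|K(z)|\leq g/|\im z|$.
  The two functions
  \begin{align}\label{eqnF}
   F_\pm(z) = \frac{A_\pm(z)-g}{z} - K(z)
  \end{align}
  extend to real entire functions.
  Indeed, we have
  \begin{align*}
   F_+ = \frac{\phi\tilde\theta-\phi\tilde\phi/L-g}{z} + \left[\phi\tilde\phi\left(m+\frac{1}{Lz}\right)-K\right],
  \end{align*}
  where the numerator of the first term vanishes at zero and the second term is entire by Lemma~\ref{lemRemove}.
  Interchanging the strings gives the claim for $F_-$.

  In order to estimate $F_\pm$, we look at the product and the quotient of $A_+$ and $A_-$.
  By~\eqref{eqnGreenEst} and the identity $\psi/\phi=z(m-m_x)$, they satisfy
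  \begin{align}\label{eqnProdQuot}
   0<|A_+A_-| & = |\phi\psi|\,|\tilde\phi\tilde\psi| \leq \frac{g^2|z|^2}{|\im z|^2}, & \frac{A_+}{A_-} & = \frac{m-\tilde m_x}{m-m_x}.
  \end{align}
  On $\C_+$ we have $|m+\I|\geq1$ and $|m_x+\I|\geq1$.
  Thus the harmonic function $\log|m-m_x|$ has the non-negative harmonic majorant $\log(2|m+\I||m_x+\I|)$, which makes it a difference of two non-negative harmonic functions.
  The same is then true for $\log|m-\tilde m_x|$ and for
  \begin{align*}
   V=\frac12\log\left|\frac{A_+}{A_-}\right|.
  \end{align*}
  Since $|A_\pm|=|A_+A_-|^{1/2}\,\E^{\pm V}$, we obtain from~\eqref{eqnF} and~\eqref{eqnProdQuot} that
  \begin{align*}
   |F_\pm(z)| \leq 2g\,\frac{1+\E^{\pm V(z)}}{\im z}, \quad z\in\C_+.
  \end{align*}
  According to Proposition~\ref{propPair}, both functions are of exponential type and one of them vanishes identically.
  By symmetry, we may suppose that $F_+=0$.

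  We claim that $F_-=0$ as well.
  As $z\to\infty$ along the diagonals, dominated convergence shows that
  \begin{align*}
   A_+(z) = g+zK(z) \to \alpha := g-\int_\R \phi\tilde\phi\,d\mu.
  \end{align*}
  If $\alpha\neq0$, then $A_-$ remains bounded in this limit by~\eqref{eqnProdQuot}.
  If $\alpha=0$, then~\eqref{eqnBessel} gives
  \begin{align*}
   \int_\R (\phi-\tilde\phi)^2\,d\mu \leq 2g-2\int_\R\phi\tilde\phi\,d\mu = 0.
  \end{align*}
  In this case $A_+=g+zK=\phi\psi$ by~\eqref{eqnGreen}, and hence $A_-=\tilde\phi\tilde\psi$, which is bounded on the diagonals by~\eqref{eqnGreenEst}.
  In either case, \eqref{eqnF} shows that $F_-(z)\to0$ as $z\to\infty$ along the diagonals, and the Phragm\'en--Lindel\"of theorem proves the claim.

  It follows that $A_+=A_-$.
  As $x$ was arbitrary, this means in particular that
  \begin{align*}
   \frac{\phi(\I,x)}{\psi(\I,x)} = \frac{\tilde\phi(\I,x)}{\tilde\psi(\I,x)}, \quad x\in(0,L).
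  \end{align*}
  Differentiation with respect to $x$ gives $\psi(\I,\cdot\,)^{-2}=\tilde\psi(\I,\cdot\,)^{-2}$, so that the zero-free solutions $\psi(\I,\cdot\,)$ and $\tilde\psi(\I,\cdot\,)$ have the same logarithmic derivative.
  For both of them, the constant in the Riccati equation~\eqref{eqnRiccati} is $\I\,m(\I)$.
  Therefore $\I\Wr-\Vr=\I\tilde\Wr-\tilde\Vr$ almost everywhere, that is, $\omega=\tilde\omega$ and $\dip=\tilde\dip$.

  {\em Surjectivity.}
  We begin with rational functions and use two operations on strings.
  Adding a point mass $c_2\in\R$ at zero to $\omega$ and a point mass $c_1\geq0$ at zero to $\dip$ does not change the solutions, but adds $(c_2z+c_1z^2)f(0)$ to $f'(0-)$; see~\eqref{eqnWeak}.
  It thus adds $c_1z+c_2$ to $m$.
  Shifting a string to the right by $\ell>0$, with $\Wr=\Vr=0$ on $[0,\ell]$, continues the shifted Weyl solution by $1+z\,m(z)(x-\ell)$ on $[0,\ell]$; see~\eqref{eqnSystem}.
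  This replaces $m$ with $m/(1-\ell zm)$, that is, it adds $\ell z$ to $-1/m$.

  We now show by induction on the degree that every rational Herglotz--Nevanlinna function $m$ is in the range of $\Xi$.
  Due to the first operation, we may assume that $m(\infty)=0$.
  The function $m=0$ belongs to the string $(\infty,0,0)$.
  Otherwise, we have $-1/m=\ell z+q$ with some $\ell>0$ and a rational Herglotz--Nevanlinna function $q$ of smaller degree than $m$.
  If $q=0$, then $m$ belongs to the string $(\ell,0,0)$.
  If not, then $-1/q$ is in the range of $\Xi$ by induction, and so is $m$ by the second operation.

  Next, let $m$ be an arbitrary Herglotz--Nevanlinna function with measure $\rho$ and define $L\in(0,\infty]$ by $1/L=\rho(\{0\})$.
  We approximate the finite measure $(1+\lambda^2)^{-1}d\rho(\lambda)$ weakly by finitely supported measures with the same mass at zero.
  Through~\eqref{eqnRep}, this produces rational Herglotz--Nevanlinna functions $m_n$ which converge pointwise to $m$.
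  They belong to strings $(L,\omega_n,\dip_n)$, all of length $L$ by Lemma~\ref{lemLength}.

  The coefficients of these strings are locally bounded in the following sense.
  Given $c\in(0,L)$, we can choose $\eps>0$ and $\delta\in(0,1)$ such that $c\,\eps\im m(\I\eps)<\delta^2$, since $c/L<1$.
  For large $n$, the inequality in~\eqref{eqnSmallEps} then gives
  \begin{align*}
   c\int_0^c |\psi_n'(\I\eps,t)|^2\,dt\leq\delta^2,
  \end{align*}
  and hence $|\psi_n(\I\eps,\cdot\,)|\geq1-\delta$ on $[0,c]$.
  So the logarithmic derivatives of these solutions are bounded in $L^2[0,c]$, and by~\eqref{eqnRiccati} the same holds for $\I\eps\Wr_n-\eps^2\Vr_n$.
  Because $\Vr_n$ is non-decreasing and $c$ was arbitrary, we conclude that the measures
  \begin{align*}
   d\sigma_n = \Wr_n^2\,dx + d\dip_n
  \end{align*}
  are uniformly bounded on each compact subset of $[0,L)$.
  After passing to a subsequence, $\Wr_n$ converges to a real-valued function $\Wr$ weakly in $L^2[0,c]$ for every $c<L$, and $\sigma_n$ converges to a measure $\sigma$ when tested against continuous functions $h$ with compact support in $[0,L)$.
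  For such $h\geq0$, weak lower semicontinuity gives
  \begin{align*}
   \int_0^L h\,\Wr^2\,dx\leq\liminf_{n\to\infty}\int_0^L h\,\Wr_n^2\,dx\leq\int_{[0,L)} h\,d\sigma.
  \end{align*}
  Thus $d\dip=d\sigma-\Wr^2dx$ is non-negative, and $\Wr$ and $\dip$ define a string $(L,\omega,\dip)$.

  It remains to identify the Weyl--Titchmarsh function of this string at a given $z\in\C_+$.
  Write $\psi_n=\psi_n(z,\cdot\,)$ and $p_n=p_{\psi_n}$, so that $\psi_n(0)=1$ and $p_n(0)=m_n(z)$.
  The derivatives $\psi_n'$ are bounded in $L^2[0,L)$ by~\eqref{eqnWeylEst}.
  In view of~\eqref{eqnSystemP}, the functions $p_n$ then have uniformly bounded variation on compact intervals.
  By the theorems of Arzel\`a--Ascoli and Helly, there is a further subsequence along which $\psi_n\to f$ locally uniformly and $p_n\to p$ pointwise and in $L^2_{\loc}[0,L)$.
  The limit $f$ lies in $H'[0,L)$, because the bound on $\psi_n'$ in $L^2[0,L)$ and, for finite $L$, the resulting bound $|\psi_n(x)|^2\leq C(L-x)$ are preserved.
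  Now write~\eqref{eqnSystemP} as
  \begin{align*}
   \psi_n(x) & = 1 + z\int_0^x (p_n-\Wr_n\psi_n)\,dt, \\
   p_n(x) & = m_n(z) + z\int_0^x \Wr_n p_n\,dt - z\int_{[0,x)}\psi_n\,d\sigma_n.
  \end{align*}
  In each product, a weakly convergent factor meets a strongly convergent one.
  Hence we may pass to the limit at every $x$ which is not an atom of $\sigma$.
  After $p$ has been redefined at the countably many atoms, the pair $(f,p)$ satisfies~\eqref{eqnSystemP} for the string $(L,\omega,\dip)$, with $f(0)=1$ and $f'(0-)=z\,m(z)$.
  By Lemma~\ref{lemWeyl}, the Weyl--Titchmarsh function of this string takes the value $m(z)$ at $z$.
 \end{proof}

\appendix

\section{Pairs of entire functions}\label{secApp}

 This appendix supplies the proof of the function theoretic fact used above; it does not depend on Sections~\ref{secDE}--\ref{secIP}.
 For an entire function $F$, we write
 \begin{align*}
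  M_F(r)=\max_{|z|\leq r}\,\log^+|F(z)|.
 \end{align*}
 The first result is a variant of a theorem of M.~Heins \cite{he59} and of \cite[Lemma~8]{dB68}, which rest on a method of T.~Carleman; see also \cite{ku20}.
 The proof below is the planar case of the computation in \cite{acf84}, with an error term.

 \begin{lemma}\label{lemPair}
  Let $F_1$, $F_2$ be non-constant entire functions and $y_0>0$.
  If $\min(|F_1(z)|,|F_2(z)|)\leq1$ whenever $|\im z|\geq y_0$, then
  \begin{align*}
   \liminf_{r\to\infty}\frac{M_{F_1}(r)M_{F_2}(r)}{r^2}>0.
  \end{align*}
 \end{lemma}

 \begin{proof}
  Choose a smooth convex function $\chi$ with $\chi(t)=0$ for $t\leq0$ and $0<\chi(t)\leq t$ for $t>0$.
  The functions $u_j=\chi(\log|F_j|)$ are smooth, subharmonic, non-negative and unbounded.
  In polar coordinates $z=r\E^{\I\vartheta}$, Green's formula and $u_j\Delta u_j\geq0$ give
  \begin{align}\label{eqnDirichlet}
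   D_j(r) := \int_{|z|<r}|\nabla u_j|^2\,dA \leq r\int_0^{2\pi} u_j\,\partial_r u_j\,d\vartheta,
  \end{align}
  where $dA$ is area measure.
  Let $\ell_j(r)$ be the measure of the set of angles $\vartheta\in[0,2\pi)$ with $u_j(r\E^{\I\vartheta})>0$.
  We only consider $r\geq 4y_0$ which are so large that all $D_j(r)$ and $\ell_j(r)$ are positive.
  Since $u_1u_2$ vanishes outside the strip $|\im z|<y_0$, we have
  \begin{align*}
   \ell_1+\ell_2\leq2\pi\left(1+\frac{y_0}{r}\right).
  \end{align*}

  If $\ell_j<2\pi$, then the part of the circle where $u_j>0$ consists of arcs of angle at most $\ell_j$, at whose ends $u_j$ vanishes.
  Wirtinger's inequality on these arcs yields $\|u_j\|\leq\frac{\ell_j}{\pi}\|\partial_\vartheta u_j\|$ in the norm of $L^2(d\vartheta)$, and so~\eqref{eqnDirichlet} implies
  \begin{align*}
   D_j \leq \frac{\ell_j}{\pi}\,\|\partial_\vartheta u_j\|\,\|r\partial_r u_j\| \leq \frac{\ell_j}{2\pi}\left(\|\partial_\vartheta u_j\|^2+\|r\partial_r u_j\|^2\right) = \frac{\ell_j}{2\pi}\,rD_j'.
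  \end{align*}
  When this applies to both indices, we get
  \begin{align*}
   \frac{rD_1'}{D_1}+\frac{rD_2'}{D_2} \geq \frac{2\pi}{\ell_1}+\frac{2\pi}{\ell_2} \geq \frac{8\pi}{\ell_1+\ell_2} \geq 4-\frac{4y_0}{r}.
  \end{align*}
  If instead $\ell_1=2\pi$, say, then $\ell_2\leq\pi/2$ and already $rD_2'/D_2\geq4$.
  So the sum on the left is always at least $4-4y_0/r$, and integration shows that $D_1(r)D_2(r)\geq c\,r^4$ for some $c>0$ and all large $r$.
  This proves the claim because~\eqref{eqnDirichlet} also gives
  \begin{equation*}
   D_j(r)\log2 \leq \int_r^{2r}D_j(s)\,\frac{ds}{s} \leq \frac12\int_0^{2\pi}u_j(2r\E^{\I\vartheta})^2\,d\vartheta \leq \pi M_{F_j}(2r)^2. \qedhere
  \end{equation*}
 \end{proof}

 The growth estimate in the next proof is a simple case of M.~G.~Krein's theorem on entire functions of bounded type, which we verify directly.

 \begin{proposition}\label{propPair}
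  Let $V$ be a difference of two non-negative harmonic functions on $\C_+$ and let $F_+$, $F_-$ be real entire functions such that
  \begin{align}\label{eqnPairHyp}
   |F_\pm(z)|\leq C\,\frac{1+\E^{\pm V(z)}}{\im z}, \quad z\in\C_+,
  \end{align}
  for some $C>0$.
  Then $F_+$ and $F_-$ are of exponential type and at least one of them vanishes identically.
 \end{proposition}

 \begin{proof}
  By~\eqref{eqnRep}, there are a number $\tau\in\R$ and a non-negative measure $\rho$ which integrates $(1+\lambda^2)^{-1}$ such that
  \begin{align*}
   |V(z)-\tau\im z| \leq U(z) := \int_\R\frac{\im z}{|\lambda-z|^2}\,d\rho(\lambda), \quad z\in\C_+.
  \end{align*}
  By symmetry, we may assume that $\tau\leq0$.
  The area integral of $\im z/|\lambda-z|^2$ over the half-disc $B_r=\{z\in\C_+\,|\,|z|<r\}$ is at most $\pi r$, as one sees by integrating along horizontal lines.
  For $|\lambda|\geq2r$, it is also at most $2\pi r^3/\lambda^2$.
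  Therefore,
  \begin{align*}
   \int_{B_r}U\,dA \leq 5\pi r^3\int_\R\frac{d\rho(\lambda)}{r^2+\lambda^2} = o(r^3), \qquad r\to\infty.
  \end{align*}
  From~\eqref{eqnPairHyp} we have
  \begin{align*}
   \log^+|F_\pm(z)| \leq \log^+\frac{2C}{\im z} + \max(\pm\tau,0)\im z + U(z), \quad z\in\C_+,
  \end{align*}
  and the integral of the first term on the right over $B_r$ is $O(r)$.
  As $\log^+|F_\pm|$ is subharmonic and symmetric about the real axis, the mean value inequality on discs of radius $r$ gives
  \begin{align*}
   M_{F_\pm}(r)\leq\frac{2}{\pi r^2}\int_{B_{2r}}\log^+|F_\pm|\,dA.
  \end{align*}
  Altogether, we find that $M_{F_+}(r)=o(r)$ and $M_{F_-}(r)=O(r)$.

  At each point, one of the numbers $\pm V(z)$ is non-positive, and hence
  \begin{align*}
   \min(|F_+(z)|,|F_-(z)|)\leq\frac{2C}{|\im z|}, \quad z\in\C\backslash\R.
  \end{align*}
  Since $M_{F_+}(r)M_{F_-}(r)=o(r^2)$, Lemma~\ref{lemPair} shows that one of the two functions is constant.
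  If this constant is not zero, then the other function, say $F$, satisfies $|F(z)|\leq2C/|\im z|$ as soon as $|\im z|$ is large.
  Lemma~\ref{lemPair} applied to $F$ and the function $z\mapsto z$ then shows that $F$ is constant, and thus zero.
 \end{proof}

\end{document}
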